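\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{para}[subsection]{}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{Orderings of prime ideals and the continuum hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the axioms of set theory do not decide which ordered sets occur as the set of prime ideals of a ring. We write down an ordered set which is the spectrum of a commutative ring if the continuum hypothesis holds, and is the spectrum of no associative ring, with or without a unit, if it fails. For rings with a unit, a Borel ordered set of dimension one has this property. We also show that the spectra of non-commutative rings cannot be characterized by a sentence of infinitary first order logic.
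\end{abstract}

\section*{Contents}

\noindent \S\ref{s0}. Introduction

\noindent \S\ref{s1}. Prime ideals of non-commutative rings

\noindent \S\ref{s2}. Adding minimal prime ideals

\noindent \S\ref{s3}. Choice functions

\noindent \S\ref{s4}. The continuum hypothesis

\noindent \S\ref{s5}. Infinitary logic

\setcounter{section}{-1}
\section{Introduction}\label{s0}

\begin{para}
Let $\Spec(A)$ denote the set of prime ideals of an associative ring $A$, ordered by inclusion. We say that $A$ \emph{realizes} an ordered set $P$ if $P\cong\Spec(A)$. Which ordered sets are realized?

For commutative rings with a unit this problem goes back to Kaplansky \cite{Ka}, and an equivalent problem for distributive lattices is posed by Gr\"atzer \cite{Gr}. All finite ordered sets are realized (Lewis \cite{Lw}). By the work of Hochster \cite{Ho} and Priestley \cite{Pr}, $P$ is realized exactly when it carries a suitable compact topology (\ref{hochster}), or equivalently when it is an inverse limit of finite ordered sets (Joyal, Speed \cite{Sp}). These criteria ask for an additional structure on $P$, and do not tell us which orders admit one. Lewis and Ohm \cite{LO} studied necessary conditions stated in terms of the order alone, and found that they are not sufficient.

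For non-commutative rings, the problem is the Realization Question of Abrams, Aranda Pino, Mesyan and Smith \cite{AAMS}. Here the criterion by compact topologies is false, and a union of a chain of prime ideals need not be prime. It is proved in \cite{AAMS} that downward directed subsets of $\Spec(A)$ have greatest lower bounds, and that a large class of ordered sets, including all those with the descending chain condition, is realized by rings which in general have no unit.
\end{para}

\begin{para}\label{main}
We give a negative solution of these problems: the answer depends on the model of set theory. Write CH for the continuum hypothesis $2^{\aleph_0}=\aleph_1$. Our results are (1)--(4) below.

\medskip
(1) Arbitrary rings.

{\bf Theorem} (Theorem \ref{CH}). There is an explicit ordered set $P$ with the following property. If CH holds, $P$ is realized by a unital commutative ring. If CH fails, $P$ is not realized by any ring, commutative or not, unital or not.

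\medskip
(2) Dimension one.

Let $Q$ be the following ordered set, in which every element is maximal or minimal. The maximal elements are a symbol $\infty$, the two-element subsets of $\R$, and the pairs $(H,m)$ where $H$ is a three-element subset of $\R$ and $m\in\N$. The minimal elements are of three kinds.

(i) For each $(H,m)$, an element lying below the two-element subsets of $H$ and below the $(H,m')$ with $m'\geq m$.

(ii) For each sequence of pairs $(H,m)$ in which every $H$ occurs with only finitely many $m$, an element lying below $\infty$ and below the terms of the sequence.

(iii) An element $\eta$ lying below all the maximal elements.

\medskip
{\bf Theorem} (Theorem \ref{CH}). If CH holds, $Q$ is realized by a unital commutative ring. If CH fails, $Q$ is not realized by any unital ring.

\medskip
The restriction to unital rings is necessary here, by the result of \cite{AAMS} quoted above. For each $n\geq 1$, there are also versions of (1) and (2) with $2^{\aleph_0}<\aleph_n$ in place of CH.

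\medskip
(3) The commutative and the non-commutative problems are undecidable separately.

{\bf Theorem} (Theorem \ref{separate}). No unital commutative ring realizes $Q\smallsetminus\{\eta\}$, and some unital ring realizes it if and only if CH holds. The opposite ordered set $Q^{\op}$ is realized by a unital ring, and it is realized by a unital commutative ring if and only if CH holds.

\medskip
(4) Infinitary logic.

With no hypothesis beyond the usual axioms ZFC, we prove that the class of spectra of arbitrary rings is not closed under $\mathcal L_{\infty\lambda}$-equivalence, for any cardinal $\lambda$ (Theorem \ref{logic}).
\end{para}

\begin{para}
All of these are deduced from Theorem \ref{equiv}, which translates a problem on choice functions into a problem on prime ideals. In the example $Q$, the sequence $(H,0),(H,1),\dots$ is forced by (i) to accumulate at a two-element subset of $H$. By (ii), only finitely many of these sequences can accumulate at a given two-element subset. A theorem of Kuratowski \cite{Ku} says that such an assignment of pairs to triples exists exactly when $|\R|\leq\aleph_1$.

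For commutative rings one could argue with the compact Hausdorff topology on the spectrum. For a non-commutative ring there is no such topology, and without a unit the Zariski topology need not even be quasi-compact. We use instead the $m$-sequences of Levitzki \cite{Le}, and in (1) we use descending chains of length $\omega_1$ to produce a substitute for the unit.

The use of Kuratowski's theorem to obstruct a representation is known from the work of Wehrung on congruence lattices (see \cite{We1}). Results of the type (4) were proved for real spectra by Mellor and Tressl \cite{MT}, and for various classes of lattices by Wehrung \cite{We2}. We know of no earlier independence result for the orderings of prime ideals.

We should say what is not done here. Our rings are not Noetherian, and we obtain nothing on the Noetherian form of Kaplansky's problem, for which see \cite{Li} and its references. We also do not treat the description of the spectra of non-commutative rings as topological spaces.
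\end{para}

Throughout, rings are associative, and they are commutative or unital only when we say so. Ideals are two-sided. We put $\N=\{0,1,2,\dots\}$. An up-set of an ordered set is a subset which contains, with each element, all larger elements.

\section{Prime ideals of non-commutative rings}\label{s1}

This section recalls standard facts from \cite{Mc} and \cite{Le}. Let $A$ be a ring.

\begin{para}\label{mseq}
An ideal $\fp\neq A$ is prime if $aAb\subset\fp$ implies $a\in\fp$ or $b\in\fp$. Equivalently, if $\fp$ contains a product of two ideals, it contains one of them. The intersection of a non-empty chain of prime ideals is prime.

An \emph{$m$-sequence} is a sequence $(a_n)_{n\in\N}$ in $A$ such that $a_{n+1}\in a_nAa_n$ for all $n$. An ideal containing $a_n$ contains all the later terms. If $\fp$ is prime and $a\notin\fp$, there is an $m$-sequence with $a_0=a$ which has no term in $\fp$. If $A$ is unital, the constant sequence $1$ is an $m$-sequence.
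\end{para}

\begin{lem}\label{avoid}
Let $(a_n)$ be an $m$-sequence and let $(\fa_j)_j$ be a family of ideals. Assume that no $a_n$ belongs to the sum of finitely many of the $\fa_j$. Then some prime ideal contains all the $\fa_j$ and none of the $a_n$.
\end{lem}

\begin{proof}
The ideal $\sum_j\fa_j$ contains no $a_n$. By Zorn's lemma it lies in an ideal $\fp$ which is maximal with this property. Let $a,b\notin\fp$. For large $n$, both $\fp+(a)$ and $\fp+(b)$ contain $a_n$. Then $a_{n+1}\in(\fp+(a))A(\fp+(b))$ belongs to the ideal generated by $\fp$ and $aAb$. Hence $aAb\not\subset\fp$.
\end{proof}

\section{Adding minimal prime ideals}\label{s2}

We give the constructions of rings which will be needed in Section \ref{s3}.

\begin{para}\label{hochster}
A \emph{Priestley space} is an ordered set with a compact topology such that, whenever $p\not\leq q$, some clopen up-set contains $p$ and does not contain $q$. We use the following theorem (\cite{Ho}, Theorem 6 and Proposition 7; see also \cite{Pr}, \cite{Sp}).

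\medskip
\emph{An ordered set is realized by a unital commutative ring if and only if it admits a topology which makes it a Priestley space.}

\medskip
Reversing the order of a Priestley space gives a Priestley space. In a Priestley space, the sets $\{p\mid p\leq q\}$ are closed. A \emph{Boolean space} is a compact Hausdorff space with a base of clopen sets. It is a Priestley space for the trivial order.
\end{para}

\begin{para}\label{add}
Let $W$ be an ordered set and let $(W_y)_{y\in Y}$ be a family of non-empty up-sets of $W$. We denote by $W[Y]$ the set $W\sqcup Y$ in which the strict inequalities are those of $W$ and the inequalities $y<w$ for $y\in Y$, $w\in W_y$.

We denote by $W[Y]^+$ the ordered set obtained from $W[Y]$ by adding an element $\eta$ which is smaller than all elements of $W$ and is incomparable with all elements of $Y$.
\end{para}

\begin{lem}\label{addlem}
If $W$ is a Priestley space and all $W_y$ are closed, then $W[Y]^+$ admits the topology of a Priestley space.
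\end{lem}

\begin{proof}
Give $Y\cup\{\eta\}$ the topology in which the points of $Y$ are isolated and the neighborhoods of $\eta$ are the cofinite sets containing it. Take the topological sum of this space and $W$. It is compact. Let $p\not\leq q$. We find a clopen up-set containing $p$ and not $q$.

Assume $p\in W$. If $q\in W$, take such an up-set of $W$. Otherwise take $W$.

Assume $p=y\in Y$. If $q\notin W$, take $\{y\}\cup W$. If $q\in W$, then $w\not\leq q$ for all $w\in W_y$. By the compactness of $W_y$, there is a clopen up-set $V$ of $W$ with $W_y\subset V$ and $q\notin V$. Take $\{y\}\cup V$.

If $p=\eta$, then $q\in Y$, and we take the complement of $\{q\}$.
\end{proof}

\begin{para}\label{PQ}
Let $Z$ be a set and let $(Z_y)_{y\in Y}$ be a family of non-empty subsets of $Z$. We attach three ordered sets $Q^-$, $Q$, $P$ to these data. Giving $Z$ the trivial order, put
$$Q^-=Z[Y],\qquad Q=Z[Y]^+.$$

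To define $P$, we replace each point of $Z$ by a descending chain of length $\omega_1$. Let $W$ consist of symbols $z_\alpha$ ($z\in Z$, $\alpha<\omega_1$) and one more symbol $x$. Its strict inequalities are
$$z_\beta<z_\alpha\quad(\alpha<\beta),\qquad x<z_\alpha.$$
Write $y_\alpha$ for the element $(y,\alpha)$ of $Y\times\omega_1$, and put
$$W_{y_\alpha}=\{z_\beta\mid z\in Z_y,\ \beta\leq\alpha\},\qquad P=W[Y\times\omega_1]^+.$$
\end{para}

\begin{prop}\label{realize}
In \ref{PQ}, assume that $Z$ has the topology of a Boolean space for which all $Z_y$ are closed.

(1) $P$ and $Q$ are realized by unital commutative rings.

(2) For every field $k$, $Q^-$ is realized by a unital $k$-algebra.
\end{prop}

\begin{proof}
(1) For $Q$, apply \ref{addlem} and \ref{hochster}.

For $P$, give $\omega_1$ the order topology, and regard $W$ as the one point compactification of $Z\times\omega_1$, with $x$ at infinity. If $C\subset Z$ is clopen and $\alpha<\omega_1$, then $C\times[0,\alpha]$ is a clopen up-set of $W$. If $z_\alpha\not\leq q$, the set $C\times[0,\alpha]$ does not contain $q$ for a suitable clopen neighborhood $C$ of $z$. Since $x$ is the least element of $W$, this shows that $W$ is a Priestley space. The sets $W_{y_\alpha}=Z_y\times[0,\alpha]$ are compact. So \ref{addlem} and \ref{hochster} apply again.

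(2) We use infinite matrices, in a way similar to the Leavitt path algebras of \cite{AAMS}. Let $B$ be the ring of locally constant functions $Z\to k$. Its prime ideals are the kernels of the evaluations at the points of $Z$. For $y\in Y$, let $M_y$ be the $k$-vector space with basis $Z_y\times\N$. Let $\rho_y:B\to\End_k(M_y)$ be the diagonal action in which $b$ multiplies the basis vector $(z,n)$ by $b(z)$. Let $F_y\subset\End_k(M_y)$ be the span of the matrix units. It is stable under left and right multiplication by $\rho_y(B)$.

Let $A$ be the set of elements $(b,(e_y)_y)$ of $B\times\prod_y\End_k(M_y)$ such that $e_y-\rho_y(b)$ belongs to $F_y$ for all $y$ and is zero for almost all $y$. This is a unital $k$-algebra. Each $F_y$, placed in the $y$-component, is an ideal of $A$, and $A/\bigoplus_yF_y=B$. So the prime ideals containing all the $F_y$ are the ideals
$$\fp_z=\{(b,(e_y)_y)\in A\mid b(z)=0\}\qquad(z\in Z),$$
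and these are pairwise incomparable.

Let $\fp_y$ be the kernel of $A\to\End_k(M_y)$. Multiplying on both sides by matrix units, we see that every non-zero ideal of $A/\fp_y$ contains $F_y$. Since $F_y^2=F_y\neq0$, the ideal $\fp_y$ is prime. If a prime ideal $\fp$ does not contain $F_y$, it contains $\fp_y$ because $\fp_yF_y=0$, and hence it is equal to $\fp_y$. Thus $\fp_y$ is the only prime ideal not containing $F_y$. In particular it is minimal, and we have found all the prime ideals.

Each diagonal entry of $\rho_y(b)$ is repeated infinitely often. So $\rho_y(b)\in F_y$ only if $b$ vanishes on $Z_y$. It follows that the image of $\fp_y$ in $B$ is the ideal of functions vanishing on $Z_y$. As $Z_y$ is closed, $\fp_y\subset\fp_z$ holds if and only if $z\in Z_y$.
\end{proof}

\section{Choice functions}\label{s3}

In this section $\kappa$ is an infinite regular cardinal different from $\aleph_1$. Only the case $\kappa=\aleph_0$ is used for the results on the continuum hypothesis.

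\begin{para}\label{data}
Let $S$ be a set, and let $\cA=(A_i)_{i\in I}$ be a family of non-empty finite subsets of $S$. We consider the following condition on $\cA$.

\medskip
({\bf C}) There is a map $f:I\to S$ such that $f(i)\in A_i$ for all $i$ and $|f^{-1}(s)|<\kappa$ for all $s$.

\medskip
Put $L=I\times\N$, and call the sets $\{i\}\times\N$ the rows of $L$. A subset of $L$ is \emph{thin} if it meets each row in a finite set. It is \emph{small} if it is thin and has cardinality $<\kappa$. Let $X$ be the set of ultrafilters on $L$ which contain a small set. For $G\subset L$, put $X(G)=\{u\in X\mid G\in u\}$. We identify the points of $L$ with the principal ultrafilters. Note that if $\kappa=\aleph_0$, then $X=L$ and $X(G)=G$.

Let
$$Z=X\sqcup S\sqcup\{\infty\}.$$
Let $Y$ consist of symbols $c(i,m)$ for $(i,m)\in L$, and symbols $d(g)$ for the maps $g:\kappa\to L$ with thin image. Put
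$$Z_{c(i,m)}=A_i\cup\{(i,m')\mid m'\geq m\},\qquad Z_{d(g)}=X(\im g)\cup\{\infty\}.$$
We denote by $P(\cA)$, $Q(\cA)$, $Q^-(\cA)$ the ordered sets which \ref{PQ} attaches to these data.
\end{para}

\begin{thm}\label{equiv}
The following conditions are equivalent.

(i) $\cA$ satisfies {\rm({\bf C})}.

(ii) $P(\cA)$ is realized by a unital commutative ring.

(iii) $P(\cA)$ is realized by a ring.

(iv) $Q(\cA)$ is realized by a unital commutative ring.

(v) $Q(\cA)$ is realized by a unital ring.

(vi) $Q^-(\cA)$ is realized by a unital ring.
\end{thm}

The implications (ii) $\Rightarrow$ (iii) and (iv) $\Rightarrow$ (v) are trivial. By \ref{realize}, the next lemma shows that (i) implies (ii), (iv) and (vi). The remaining implications are proved in \ref{setup}--\ref{step3}.

\begin{lem}\label{topology}
If $\cA$ satisfies {\rm({\bf C})}, then $Z$ has the topology of a Boolean space for which all $Z_y$ are closed.
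\end{lem}

\begin{proof}
The set $X$ is open in the Stone--\v Cech compactification of the discrete set $L$. The sets $X(G)$ with $G$ small are compact and open, and form a base of $X$. For any $G\subset L$, the set $X(G)$ is clopen in $X$.

Let $f$ be as in ({\bf C}). For $s\in S$, put $L_s=f^{-1}(s)\times\N$. The sets $X(L_s)$ are pairwise disjoint. Give $X\sqcup S$ the topology in which $X$ is an open subspace and the sets
$$U(s,G)=\{s\}\cup\big(X(L_s)\smallsetminus X(G)\big)\qquad(G\text{ small})$$
form a base of neighborhoods of $s$. This space is Hausdorff, since $U(s,G)$ meets neither $X(G)$ nor $U(s',G')$ for $s'\neq s$. Each $U(s,G)$ is compact, since $U(s,G)\smallsetminus U(s,G')$ is a closed subset of $X(G')$. Thus $X\sqcup S$ has a base of compact open sets. Its one point compactification $Z$, with $\infty$ at infinity, is a Boolean space.

A small set meets each row in a finite set. Hence the sequence $((i,m))_{m\in\N}$ converges to $f(i)$. Since $A_i$ is finite and contains $f(i)$, the set $Z_{c(i,m)}$ is compact, and so it is closed.

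Let $G$ be the image of a map $g$ as in \ref{data}. The set $X\smallsetminus X(G)$ is open. For $s\in S$, the set $G\cap L_s$ is a union of fewer than $\kappa$ finite sets, so it is small. The neighborhood $U(s,G\cap L_s)$ of $s$ does not meet $X(G)$. Hence $Z_{d(g)}$ is closed.
\end{proof}

\begin{para}\label{setup}
We now assume one of (iii), (v), (vi), and prove (i). Let $A$ be a ring as in the assumption. We identify the elements of the ordered set with the prime ideals of $A$. To treat the three cases together, in the cases (v) and (vi) we write $z_0=z$ for $z\in Z$ and $y_0=y$ for $y\in Y$, and every ordinal $\alpha$, $\alpha_i$, $\beta$ below is understood to be $0$.

By the definition of the order, we have the following (1) and (2).

\medskip
(1) If $z\in Z_y$, then $y_\alpha\subset z_\alpha$.

(2) Let $Y'\subset Y$ have at least two elements. If a prime ideal $\fp$ contains $y_\alpha$ for all $y\in Y'$, then $z_\alpha\subset\fp\subset z_0$ for some $z\in\bigcap_{y\in Y'}Z_y$.

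\medskip
For (2), note that the $y_\alpha$ are distinct minimal elements. So $\fp$ is not one of them, and $\fp=z_\beta$ with $\beta\leq\alpha$ and with $z$ as stated.

\medskip
{\bf Claim.} There are an $m$-sequence $(a_n)$ and ordinals $\alpha_i<\omega_1$ $(i\in I)$ such that $a_n\notin(i,m)_{\alpha_i}$ for all $i$, $m$, $n$.

\medskip
In the cases (v) and (vi), take $a_n=1$. In the case (iii), take an $m$-sequence with no term in the prime ideal $x$. For $z\in Z$, the intersection of the chain $(z_\alpha)_{\alpha<\omega_1}$ is a prime ideal containing $x$. The only lower bounds of this chain in $P(\cA)$ are $x$ and $\eta$, and $\eta\subset x$. So the intersection is $x$. Hence for each $(i,m,n)$, we have $a_n\notin(i,m)_\alpha$ for all sufficiently large $\alpha<\omega_1$. For fixed $i$ there are only countably many $(m,n)$, so one $\alpha_i$ serves for all of them. This proves Claim.
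\end{para}

\begin{para}\label{step2}
We define the map $f$. For $i\in I$, put
$$\fq_i=\bigcap_{m\in\N}(i,m)_{\alpha_i}.$$
Consider the family consisting of $\fq_i$ and the ideals $c(i,m)_{\alpha_i}$ $(m\in\N)$. By \ref{setup} (1), any finitely many of them are contained in $(i,m)_{\alpha_i}$ for large $m$, and this ideal contains no $a_n$. By \ref{avoid}, there is a prime ideal containing the whole family. Since $\bigcap_mZ_{c(i,m)}=A_i$, it follows from \ref{setup} (2) that
$$\fq_i\subset s_0\quad\text{for some }s\in A_i.$$
Choose such an $s$ and call it $f(i)$.
\end{para}

\begin{para}\label{step3}
We prove that the fibers of $f$ have cardinality $<\kappa$. Assume that $|f^{-1}(s)|\geq\kappa$.

There are a subset $J\subset f^{-1}(s)$ of cardinality $\kappa$ and an ordinal $\alpha<\omega_1$ such that $\alpha_i\leq\alpha$ for all $i\in J$. Indeed, if $\kappa=\aleph_0$, any countably infinite $J$ will do. Otherwise $\kappa$ is regular and $>\aleph_1$, and $i\mapsto\alpha_i$ is constant on a subset of cardinality $\kappa$.

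Since $\infty_\alpha\not\subset s_0$, there is an $m$-sequence $(b_n)$ which has no term in $s_0$ and satisfies $b_0\in\infty_\alpha$. Write $J$ as a disjoint union of sets $J_n$ $(n\in\N)$ of cardinality $\kappa$. If $i\in J_n$, then $b_n\notin\fq_i$ because $\fq_i\subset s_0$. So we can choose $m_i\in\N$ with $b_n\notin(i,m_i)_{\alpha_i}$. Since $(i,m_i)_\alpha\subset(i,m_i)_{\alpha_i}$, we get
$$b_n\notin(i,m_i)_\alpha\qquad(i\in J_n).$$

The set $G=\{(i,m_i)\mid i\in J\}$ is thin and has cardinality $\kappa$. Let $Y'$ be the infinite set of those $d(g)$ for which $\im g=G\smallsetminus E$ with $E\subset G$ and $|E|<\kappa$. We have
$$\bigcap_{y\in Y'}Z_y=\{\infty\}.$$
In fact, an ultrafilter $u\in X$ contains a small set $E'$, and then it does not contain $G\smallsetminus(E'\cap G)$.

Let $n\in\N$, and take finitely many elements $d(g)$ of $Y'$. Since $|J_n|=\kappa$, there is $i\in J_n$ such that $(i,m_i)$ lies in the images of all these $g$. By \ref{setup} (1), the ideal $(i,m_i)_\alpha$ contains the corresponding ideals $d(g)_\alpha$, and it does not contain $b_n$.

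Therefore \ref{avoid} applies to $(b_n)$ and the family $(y_\alpha)_{y\in Y'}$. It gives a prime ideal $\fp$ which contains this family and does not contain $b_0$. By \ref{setup} (2), $\fp\supset\infty_\alpha$. This contradicts $b_0\in\infty_\alpha$, and the proof of \ref{equiv} is finished.
\end{para}

\section{The continuum hypothesis}\label{s4}

\begin{para}\label{An}
For a set $\Omega$ and $n\in\N$, let $[\Omega]^n$ be the set of $n$-element subsets of $\Omega$. Let $\cA_n(\Omega)$ be the family given by
$$I=[\Omega]^{n+1},\qquad S=[\Omega]^n,\qquad A_H=\{F\in S\mid F\subset H\}\quad(H\in I).$$
We write $\kappa^{+n}$ for the $n$-th successor of $\kappa$.

The following is a form of the theorem of Kuratowski \cite{Ku}. We include the classical proof.
\end{para}

\begin{lem}\label{kura}
$\cA_n(\Omega)$ satisfies {\rm({\bf C})} if and only if $|\Omega|<\kappa^{+n}$.
\end{lem}

\begin{proof}
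If $n=0$, then $S$ has one element and the statement is clear. Let $n\geq1$, put $\mu=\kappa^{+(n-1)}$, and use induction on $n$.

Assume $|\Omega|\leq\mu$. Well-order $\Omega$ so that each set $\Omega_t=\{t'\mid t'<t\}$ has cardinality $<\mu$. By induction there is a map $f_t$ as in ({\bf C}) for $\cA_{n-1}(\Omega_t)$. For $H\in[\Omega]^{n+1}$ with largest element $t$, put $f(H)=\{t\}\cup f_t(H\smallsetminus\{t\})$. Then $t$ is also the largest element of $f(H)$. So each non-empty fiber of $f$ is in bijection with a fiber of some $f_t$, and $f$ is as in ({\bf C}).

Assume $|\Omega|>\mu$, and assume that $f$ is as in ({\bf C}). Take $\Omega_0\subset\Omega$ of cardinality $\mu$. There are at most $\mu$ sets $H$ with $f(H)\subset\Omega_0$. Choose $t\in\Omega\smallsetminus\Omega_0$ belonging to none of them. For $H'\in[\Omega_0]^n$, the set $f(H'\cup\{t\})$ is not $H'$, so it contains $t$. The map $H'\mapsto f(H'\cup\{t\})\smallsetminus\{t\}$ shows that $\cA_{n-1}(\Omega_0)$ satisfies ({\bf C}). By induction $|\Omega_0|<\mu$, which is absurd.
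\end{proof}

\begin{para}
In the rest of this section, take $\kappa=\aleph_0$. For $n\geq1$, put
$$P_n=P(\cA_n(\R)),\qquad Q_n=Q(\cA_n(\R)),\qquad Q_n^-=Q^-(\cA_n(\R)).$$
The ordered sets $P$ and $Q$ of \ref{main} are $P_2$ and $Q_2$. The elements of $Q_n$ are described by finite or countable sequences of real numbers and integers, and both the underlying set and the order of $Q_n$ are Borel in these coordinates.
\end{para}

\begin{thm}\label{CH}
For $n\geq1$, the following conditions are equivalent. For $n=2$, the first of them is CH.

(i) $2^{\aleph_0}<\aleph_n$.

(ii) $P_n$ is realized by a unital commutative ring.

(iii) $P_n$ is realized by a ring.

(iv) $Q_n$ is realized by a unital commutative ring.

(v) $Q_n$ is realized by a unital ring.

(vi) $Q_n^-$ is realized by a unital ring.
\end{thm}

\begin{proof}
Combine \ref{equiv} and \ref{kura}.
\end{proof}

By the theorems of G\"odel and Cohen (see \cite{Je}), if ZFC is consistent, then for $n=2$ none of these statements can be proved or refuted in ZFC. By \ref{hochster} and Priestley duality \cite{Pr}, the same is true for the statement that $Q_2$ is the ordered set of prime ideals of a bounded distributive lattice.

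\begin{thm}\label{separate}
(1) $Q_2^-$ is not realized by any unital commutative ring. It is realized by a unital ring if and only if CH holds.

(2) $Q_2^{\op}$ is realized by a unital ring. It is realized by a unital commutative ring if and only if CH holds.
\end{thm}

\begin{proof}
(1) The second statement is contained in \ref{CH}. For the first, consider the elements $(i,0)$ with $i\in I=[\R]^3$. Any finitely many of them have a common lower bound of the form $d(g)$. But they have no common lower bound in $Q_2^-$, since $I$ is uncountable and each element of $Y$ lies below only countably many elements. So the sets $\{p\mid p\leq(i,0)\}$ cannot all be closed for a compact topology, and \ref{hochster} applies.

(2) The second statement follows from \ref{CH}, because the criterion \ref{hochster} is invariant under reversal of the order. For the first, put
$$Z'=Y\cup\{\eta\},\qquad Z'_z=\{\eta\}\cup\{y\in Y\mid z\in Z_y\}\quad(z\in Z).$$
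Then $Q_2^{\op}=Z'[Z]$ in the notation of \ref{add}. Regard $Z'$ as the one point compactification of the discrete set $Y$. Each $Z'_z$ contains the point at infinity $\eta$, so it is closed. Now apply \ref{realize} (2).
\end{proof}

\begin{rem}
Realizability can change while the ordered set stays the same. Assume that CH fails, and force with the countable partial maps from $\omega_1$ to $\R$. This forcing is countably closed, so it preserves $\omega_1$ and adds no countable sequences of old elements, and it makes CH true (\cite{Je}). The ordered set $P_2$ is therefore the same in the two models. It is realized by no ring in the first model, and by a unital commutative ring in the second.
\end{rem}

\section{Infinitary logic}\label{s5}

\begin{para}\label{backforth}
Let $\lambda$ be an infinite cardinal. The language $\mathcal L_{\infty\lambda}$ of ordered sets allows conjunctions and disjunctions of arbitrary sets of formulas, and quantifiers over strings of fewer than $\lambda$ variables. Two ordered sets are $\mathcal L_{\infty\lambda}$-equivalent if they satisfy the same sentences of this language.

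We use the back-and-forth criterion (\cite{Di}). Suppose there is a non-empty family of isomorphisms from subsets of $P$ onto subsets of $P'$ with the following property: each member has an extension in the family whose domain contains any prescribed set of fewer than $\lambda$ elements of $P$, and similarly for the range and $P'$. Then $P$ and $P'$ are $\mathcal L_{\infty\lambda}$-equivalent.
\end{para}

\begin{thm}\label{logic}
Let $\lambda$ be an infinite cardinal.

(1) There is an ordered set which is realized by no ring, and which is $\mathcal L_{\infty\lambda}$-equivalent to the spectrum of a unital commutative ring.

(2) There is an ordered set of dimension one which is realized by no unital ring, and which is $\mathcal L_{\infty\lambda}$-equivalent to the spectrum of a unital commutative ring.
\end{thm}

\begin{proof}
Take a regular cardinal $\kappa\geq\lambda$ with $\kappa>\aleph_1$, and write $P(\Omega)$ for $P(\cA_2(\Omega))$. Let $|\Omega|=\kappa^+$ and $|\Omega'|=\kappa^{++}$. By \ref{equiv} and \ref{kura}, $P(\Omega)$ is realized by a unital commutative ring and $P(\Omega')$ is realized by no ring. We show that they are $\mathcal L_{\infty\lambda}$-equivalent.

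Let $\Omega_0\subset\Omega$. The set $L_0$ attached to $\Omega_0$ in \ref{data} is a union of rows of the set $L$ attached to $\Omega$. Identify the ultrafilters on $L_0$ with the ultrafilters on $L$ containing $L_0$. Then the sets $Z$ and $Y$ for $\Omega_0$ become subsets of those for $\Omega$, and the sets $Z_y$ are unchanged. So $P(\Omega_0)$ is an ordered subset of $P(\Omega)$.

Every element of $P(\Omega)$ belongs to some $P(\Omega_0)$ with $|\Omega_0|\leq\kappa$, because an ultrafilter in $X$ contains a set of cardinality $<\kappa$ and a map $g$ has at most $\kappa$ values. The same holds for $\Omega'$.

Consider the isomorphisms $P(\Omega_0)\to P(\Omega_0')$ induced by the bijections $\Omega_0\to\Omega_0'$, where $\Omega_0\subset\Omega$ and $\Omega_0'\subset\Omega'$ have cardinality $\leq\kappa$. An extension of the bijection induces an extension of the isomorphism. Since $|\Omega|$ and $|\Omega'|$ are larger than $\kappa$, such a bijection can be extended to cover any $\kappa$ further points on either side. Hence this family has the property in \ref{backforth}. This proves (1). The same argument with $Q$ in place of $P$ proves (2).
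\end{proof}

\begin{rem}
The choice which is undecidable in \ref{CH} is the choice of a topology on the ordered set. It disappears for commutative rings once the Zariski topology is given, by Hochster's theorem. We do not know whether there is an explicit topological space for which being the spectrum of a non-commutative ring is equivalent to CH.
\end{rem}

\end{document}
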